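\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}

\title[Local homogeneity without periods]{Locally homogeneous tilings and point sets without periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monocoronal tilings, Delone sets, aperiodicity}

\begin{document}

\begin{abstract}
We construct face-to-face tilings with congruent vertex coronae and no symmetries in every dimension $d\ge3$, answering a question of Frettl\"oh and Garber. We also show that a single local cluster can force a point set to be aperiodic.
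\end{abstract}
\maketitle

\section{Introduction}

Suppose that all vertices of a tiling, or all points of a Delone set, have the same surroundings. We prove that from dimension three on this need not produce any period, and that it can even exclude all periods. Below, $R$ denotes the covering radius, and a set \emph{realizes} a $\rho$-cluster $C$ if it is congruent to $C$ within distance $\rho$ of each of its points.

\begin{MainTheorem}[Local homogeneity without periodicity]\leavevmode
\begin{enumerate}
\item For every $d\ge3$ there is a face-to-face tiling of $\R^d$ by convex polytopes whose vertex coronae are all directly congruent and whose symmetry group is trivial.
\item There is a $\rho$-cluster in $\R^3$ which can be realized without mirror images, and every such realization is a Delone set with $\rho\ge2R$ and without non-zero periods.
\item For every $k\ge2$ there are a dimension $d$ and a $\rho$-cluster in $\R^d$ which can be realized, and every realization, with mirror images allowed, is a Delone set with $\rho\ge kR$ and with finite symmetry group.
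\end{enumerate}
\end{MainTheorem}

The basic three-dimensional example is explicit. Put $\omega=(1+i\sqrt7)/2$, $\zeta=\omega/\bar\omega$ and $A=\frac12+\Z[\omega]\subset\CC$. Place the sets
$$\dots,\ \zeta^{-1}A,\ \zeta^{-1}A,\ A,\ A,\ \zeta A,\ \zeta A,\ \zeta^2A,\ \zeta^2A,\ \dots$$
in equidistant horizontal planes which are far apart. The Delaunay tiling of their union has only one vertex corona up to rigid motions, and it has no period.

Tilings with congruent vertex coronae are called \emph{monocoronal}. Frettl\"oh and Garber \cite{FG} classified them in the plane. There they always have a period, and they are crystallographic if the coronae are directly congruent. The same authors constructed examples with few periods in higher dimensions. They left open the least possible rank of the translation group of a monocoronal face-to-face tiling for $d\ge3$, and asked in particular whether there is a non-periodic one in $\R^3$. By part (1) the least rank is zero for all $d\ge3$, with or without mirror images.

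For point sets the subject goes back to Delone, Dolbilin, Shtogrin and Galiulin \cite{DDSG}. They showed that a Delone set is an orbit of a crystallographic group if its $(\rho+2R)$-clusters are congruent and have the same symmetry group as its $\rho$-clusters; see \cite{DGSS} for a recent account. The Engel sets of Baburin et al.\ \cite{Bab} have congruent clusters of radius $2dR-\varepsilon$ without being such orbits. However, they have $d-1$ independent periods. In contrast, the cluster in part (3) does not occur at every point of any set with a period or with a screw symmetry of infinite order. It plays the role for point sets that the aperiodic monotile \cite{SMKG} plays for tilings. Its construction also gives the following.

\begin{Corollary}
No algorithm decides, given $d$, a rational number $\rho$ and a $\rho$-cluster $C\subset\Q(\sqrt7)^d$, whether some Delone set realizes $C$.
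\end{Corollary}

The dimension in part (3) is very large, and we do not know how small it can be for $k=2$. The cluster in part (2) permits screw symmetries, and it has periodic realizations once mirror images are allowed.

Several ingredients have predecessors. Layers turned by an irrational angle are the mechanism of the Schmitt--Conway--Danzer tile \cite{Dan}, and repeating each layer twice is a feature of Engel sets \cite{Bab}. Perpendicular rotations of orders four and six underlie the quaquaversal tilings of Conway and Radin \cite{CR}. The passage from Wang tiles to colourings of periodic graphs is due to Burr \cite{Burr}. Trading many rules for a single rule in high dimension is familiar from the work of Greenfeld and Tao \cite{GT} on translational tilings.

There are two difficulties. First, if adjacent layers have different lattices, then the points of one layer sit in different positions relative to the next. We use lattices which meet in index two, so that there are only two positions, and arrange that a rigid motion exchanges them. Second, an aperiodic Wang tiling has many different local patterns, while we are allowed only one. We encode a colouring in a family of planar point sets and take the Cartesian product over all its recolourings and finitely many translates. Moving to another point then merely permutes and rotates the factors.

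Section~\ref{sec:prelim} contains the definitions and shows that a layered structure can be recognized from one cluster. Section~\ref{sec:twist} constructs the twisted layers needed for parts (1) and (2). Section~\ref{sec:aper} constructs the aperiodic cluster and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Clusters and coronae}
We write $B_\rho(x)$ for the closed ball. A \emph{rigid motion} is an orientation preserving isometry, and \emph{directly congruent} means congruent by a rigid motion. A \emph{period} of $X$ is a vector $v$ with $X+v=X$. A set $X\subset\R^d$ is a \emph{Delone set} if it is uniformly discrete and its \emph{covering radius} $R=\sup_y\operatorname{dist}(y,X)$ is finite.

\begin{defi}[Realization of a cluster]
A $\rho$-cluster is a finite set $C$ with $0\in C\subset B_\rho(0)$. A non-empty set $X\subset\R^d$ realizes $C$ if for every $x\in X$ there is an isometry $\phi_x$ of $\R^d$ with
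$$\phi_x(0)=x,\qquad \phi_x(C)=X\cap B_\rho(x).$$
It realizes $C$ directly, or without mirror images, if all $\phi_x$ can be chosen to be rigid motions.
\end{defi}

The \emph{vertex corona} of a vertex $x$ of a tiling consists of $x$ and all tiles containing $x$. A ball is \emph{empty} for a Delone set $X$ if its interior misses $X$. The $d$-dimensional polytopes $\operatorname{conv}(X\cap B)$, with $B$ empty, form a face-to-face tiling with vertex set $X$, the \emph{Delaunay tiling} \cite{Del}. It has the same symmetry group as $X$.

\begin{lem}[Clusters determine coronae]\label{lem:corona}
If a Delone set directly realizes a $\rho$-cluster with $\rho\ge2R$, then all vertex coronae of its Delaunay tiling are directly congruent.
\end{lem}

\begin{proof}
The tiles containing $x\in X$ come from the empty balls with $x$ on their boundary. Empty balls have radius at most $R$, and any ball of radius at most $R$ through $x$ lies in $B_{2R}(x)$. Hence $\phi_y\phi_x^{-1}$ maps the corona of $x$ onto the corona of $y$.
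\end{proof}

\subsection{Layered sets}
Write $\R^d=E\times\R^m$ with $m\in\{1,2\}$. A \emph{net} is a translate of a lattice of full rank in $E$. It is \emph{fine} if its lattice is generated by vectors of length at most $1/10$ and its covering radius is at most $1/10$. Every net becomes fine after scaling. An \emph{automorphism} of $\Z^m$ will mean an affine isometry preserving $\Z^m$.

\begin{defi}[Layered set]
A layered set is a set $X=\bigcup_{n\in\Z^m}X_n\times\{n\}$, where the $X_n$ are pairwise congruent fine nets.
\end{defi}

A layered set is a Delone set with
\begin{equation}\label{eq:R}
R^2\le \frac m4+\frac1{100}.
\end{equation}
Its layers are the components of the graph which joins points at distance less than $1$. So each of its symmetries has the form $g\times\gamma$, where $g$ is an isometry of $E$ and $\gamma$ is an automorphism of $\Z^m$.

\begin{defi}[Stack]
Let $\rho\in\{\frac32,\frac52,\dots\}$ and $W=\Z^m\cap B_\rho(0)$. A stack is a family $(P_w)_{w\in W}$ of pairwise congruent fine nets with $0\in P_0$. Its cluster is $B_\rho(0)\cap\bigcup_{w\in W} P_w\times\{w\}$.
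\end{defi}

\begin{lem}[Layers are recognized locally]\label{lem:layers}
Let $X$ realize the cluster of a stack. After an isometry, $X$ is a layered set, and for every $n\in\Z^m$ there are an isometry $g$ of $E$ and a linear automorphism $\beta$ of $\Z^m$ with
\begin{equation}\label{eq:chart}
X_{n+\beta w}=gP_w\qquad\text{for all }w\in W.
\end{equation}
If the realization is direct, then all the maps $g\times\beta$ can be taken to be rigid motions.
\end{lem}

\begin{proof}
Fix the isometries $\phi_x$. Put $F_x^w=\phi_x(P_w\times\{w\})$ and $F_x=F_x^0$. All points of $X$ at distance less than $1$ from $x$ lie in $F_x$.

Let $y=\phi_x(v,w)$ with $v\in P_w$ and $|v|\le1/10$. Since $\rho^2-|w|^2\ge1/4$, all points of $F_x^w$ within distance $1/10$ of $y$ belong to $X$, and hence to $F_y$. Fineness gives $F_x^w\subset F_y$. These are translates of congruent lattices, so $F_x^w=F_y$. Applying this repeatedly with $w=0$, we obtain $F_x\subset X$ and $F_y=F_x$ for all $y\in F_x$. Thus the sets $F_x$, which we call sheets, partition $X$, and every $F_x^w$ is a sheet.

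Suppose that $F_x\subset E\times\{n\}$. Then $\phi_x(v,t)=(gv,n+\beta t)$ with $\beta\in O(m)$. A sheet in $E\times\{n'\}$ with $|n'-n|\le1$ meets $B_\rho(x)$, so it is one of the $F^w_x$. Consequently $n$ carries only one sheet. Moreover, $\beta$ preserves $\Z^m$ as soon as, for every $i$, one of the points $n\pm e_i$ carries a sheet.

Normalize one of the maps $\phi_x$ to be the identity. If $\beta$ preserves $\Z^m$ at some point over $n\in\Z^m$, then all integer points within distance $\sqrt2$ of $n$ carry sheets. By the previous paragraph $\beta$ then preserves $\Z^m$ at all points over $n$ and over its neighbours $n\pm e_i$. By induction every $n\in\Z^m$ carries a sheet and satisfies \eqref{eq:chart}. Every point of $\R^d$ is within distance $1$ of a point $x$ of one of these sheets, so $X$ has no other points. In the direct case all isometries used are rigid motions.
\end{proof}

\section{Twisted layers}\label{sec:twist}

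In this section $m=1$. We aim at two statements.

\begin{prop}[Realization without symmetries]\label{prop:trivial}
For every $d\ge3$ there is a layered set in $\R^d$ which directly realizes a $\frac32$-cluster and has trivial symmetry group.
\end{prop}

\begin{prop}[Forced twisting]\label{prop:forced}
There is a stack in $\R^3$ with $\rho=\frac32$ whose cluster has direct realizations, none of which has a non-zero period.
\end{prop}

We first construct a suitable pair of nets and then pile up copies of it.

\subsection{Twisted pairs}

\begin{defi}[Twisted pair]
Two nets $A$ and $A'=\tau A$, where $\tau$ is a rigid motion of $E$, form a twisted pair if the following hold.
\begin{enumerate}
\item[(T1)] Some orientation reversing isometry $\sigma$ exchanges $A$ and $A'$.
\item[(T2)] The rigid motions preserving both $A$ and $A'$ act transitively on $A$.
\item[(T3)] Let $H$ be generated by the linear parts of $\tau$ and of the rigid motions preserving $A$. Then no non-zero vector has a finite $H$-orbit.
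\end{enumerate}
\end{defi}

For the rest of the paper put
$$\omega=\frac{1+i\sqrt7}2,\qquad \OO=\Z+\Z\omega,\qquad \zeta=\frac{\omega}{\bar\omega}=\frac{-3+i\sqrt7}4 .$$
We have $\omega+\bar\omega=1$ and $\omega\bar\omega=2$, and $\OO$ is a ring. For $s\in\{1,\omega,\bar\omega\}$ let $D_s=\frac s2+\OO$. These are three different nets in $\CC$.

\begin{lem}[The planar nets]\label{lem:ring}\leavevmode
\begin{enumerate}
\item For every lattice $\Lambda\subset\CC$, the lattices $\zeta^j\Lambda$, $j\in\Z$, are pairwise different and have only $0$ in common.
\item The group $\Delta=\{z\mapsto\pm z+\lambda:\lambda\in\omega\OO\}$ preserves all six nets $D_s$, $\zeta D_s$. It is transitive on each of $D_1$, $D_{\bar\omega}$, $\zeta D_1$ and $\zeta D_\omega$.
\item An isometry which preserves both $D_1$ and $D_s$, where $s\ne1$, preserves orientation.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The rotation $\zeta$ has infinite order, because $\zeta+\bar\zeta=-3/2$ is not an algebraic integer. A lattice has only finitely many vectors of a given length. Both claims follow.

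(2) The lattice $\omega\OO=\zeta\bar\omega\OO$ has index two in $\OO$ and in $\zeta\OO$, and $-D_s=D_s$. This gives invariance. If $s\notin\omega\OO$, then $\pm s/2$ represent the two classes of $D_s$ modulo $\omega\OO$. This applies to $s=1$ and $s=\bar\omega=1-\omega$. Likewise $\pm\zeta s/2$ represent the two classes of $\zeta D_s$ if $s\notin\bar\omega\OO$, which applies to $s=1$ and $s=\omega$.

(3) The shortest non-zero vectors of $\OO$ are $\pm1$, so the linear part of the isometry is $\pm z$ or $\pm\bar z$. It preserves the difference set $D_1-D_s=D_{\bar s}$, whereas $\pm\bar z$ maps $D_{\bar s}$ to $D_s$.
\end{proof}

\begin{lem}[Existence of twisted pairs]\label{lem:pairs}
Twisted pairs exist whenever $\dim E\ge2$. In the plane, $(D_1,\zeta D_1)$ is one.
\end{lem}

\begin{proof}
In the plane take $\tau(z)=\zeta z$ and $\sigma(z)=\zeta\bar z$, and apply Lemma~\ref{lem:ring}.

Now let $\dim E\ge3$. Let $\Lambda_0$ be generated by $e_1,e_2,\sqrt3e_3$ and the $e_j$ with $j\ge4$. Put
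$$\Lambda=\Lambda_0+\Z\,\frac{e_1+\sqrt3e_3}2,\qquad A=\frac{e_1}4+\Lambda,\qquad A'=\sigma A,$$
where $\sigma$ exchanges the first two coordinates. Then (T1) holds. The net $A$ is invariant under $y_2\mapsto-y_2$, so $A'=\tau A$ for the quarter turn $\tau$ with $e_1\mapsto e_2\mapsto-e_1$. The screw motion
$$(y_1,y_2,y_3,y_4,\dots)\longmapsto(-y_1,-y_2,y_3+\sqrt3/2,y_4,\dots)$$
preserves $A$ and exchanges its two classes modulo $\Lambda_0$. It commutes with $\sigma$, so it preserves $A'$. Translations by $\Lambda_0$ also preserve both nets, and (T2) follows.

The lattice $\Lambda$ is the orthogonal sum of a hexagonal lattice in the $(e_1,e_3)$-plane and a cubic lattice. Hence $H$ contains the rotation $\theta$ by $60^\circ$ in that plane, and the quarter turns in the $(e_2,e_j)$-planes for $j\ge4$. The vectors with finite $H$-orbit form an $H$-invariant subspace $F$. On $\R^3=\langle e_1,e_2,e_3\rangle$ the rotation $\tau\theta$ has trace $1/2$, and therefore infinite order. So the projection of $F$ to $\R^3$ lies in its axis. This projection is invariant under $\tau$ and $\theta$, whose only invariant lines in $\R^3$ are $\R e_3$ and $\R e_2$ respectively. It is therefore zero. In particular $F\perp e_2$, and the quarter turns give $F\perp e_j$ for $j\ge4$. Thus $F=0$.
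\end{proof}

\subsection{Chains of nets}
Fix a twisted pair. After scaling and translating we may assume that it is fine and that $0\in A$. Let $\Lambda$ be the lattice of $A$, and let $C$ be the cluster of the stack $(P_{-1},P_0,P_1)=(A,A,A')$.

Write $Y\to Y'$ if $(Y,Y')=(gA,gA')$ for a rigid motion $g$. By (T3) the lattices of $A$ and $A'$ are different. They have equal covolume, so some translation preserves $A'$ but not $A$. Hence every net directly congruent to $A$ has a successor and at least two predecessors. It has only countably many of each.

\begin{lem}[Chains realize the cluster]\label{lem:chain}
Suppose that $Y_j\to Y_{j+1}$ for all $j\in\Z$. Then the layered set with $X_{2j}=X_{2j+1}=Y_j$ realizes $C$ directly.
\end{lem}

\begin{proof}
Write $(Y_j,Y_{j+1})=(gA,gA')$ and let $f$ be a rigid motion preserving $A$ and $A'$. The rigid motions
$$(y,t)\mapsto(gfy,\ 2j+1+t),\qquad (y,t)\mapsto(g\sigma fy,\ 2j+2-t)$$
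map the three layers of the stack onto the three layers of $X$ centred at $2j+1$ and at $2j+2$ respectively. By (T2) we can choose $f$ so that the origin goes to any prescribed point of the central layer.
\end{proof}

The \emph{descendants} of $Y$ are $Y$ itself and the nets reached from it by finitely many arrows.

\begin{lem}[Descendants have no common symmetry]\label{lem:desc}
Let $Y$ be directly congruent to $A$. Only the identity preserves every descendant of $Y$.
\end{lem}

\begin{proof}
We may take $Y=A$. Let $Q$ be the group of isometries preserving every descendant, and let $T\subset\Lambda$ be the set of its translation vectors. A rigid motion preserving $A$ permutes the descendants, so it normalizes $Q$. The map $\tau$ takes descendants to descendants, so $\tau^{-1}Q\tau\subset Q$. Hence the generators of $H$ permute the finitely many vectors of $T$ of any given length. By (T3), $T=0$.

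Let $q\in Q$ have linear part $q_0$. Its commutator with the translation by $\lambda\in\Lambda$ lies in $Q$ and is the translation by $q_0\lambda-\lambda$. Thus $q_0$ is the identity, and so is $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trivial}]
Start with $Y_0=A$ and enumerate its countably many non-trivial symmetries. For each of them in turn, use Lemma~\ref{lem:desc} to prolong the chain until it contains a net which that symmetry does not preserve. This yields nets $Y_0\to Y_1\to\cdots$ without a common non-trivial symmetry. They determine the union $X^+$ of the layers with $n\ge0$.

The chain has uncountably many continuations to negative indices. Each gives a different layered set $X\supset X^+$, and each of these realizes $C$ directly by Lemma~\ref{lem:chain}. We show that only countably many have a non-trivial symmetry $\phi=g\times\gamma$.

By the choice of $X^+$ we have $\gamma\ne\mathrm{id}$. There are only countably many possibilities for each layer, and $gX_0=X_{\gamma(0)}$. So $\phi$ belongs to a countable set of isometries which does not depend on the continuation. If $\gamma$ is a translation, then $X=\bigcup_{j\in\Z}\phi^jX^+$. If $\gamma$ is a reflection, then $X^+\cup\phi X^+$ contains all but finitely many layers. In either case a given $\phi$ preserves at most countably many of the sets $X$.
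\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forced}]
Use the planar pair of Lemma~\ref{lem:pairs}. Direct realizations exist by Lemma~\ref{lem:chain}. Let $X$ be any of them. By Lemma~\ref{lem:layers} it is layered. Each triple $(X_{n-1},X_n,X_{n+1})$ is either $(gA,gA,gA')$ with $g$ preserving orientation, or $(gA',gA,gA)$ with $g$ reversing it. In both cases the lattices of the layers satisfy $\Lambda_{n+1}=\zeta\Lambda_{n-1}$. Hence $\Lambda_{2j}=\zeta^j\Lambda_0$.

If $(v,j)$ is a period of $X$, then $j\in\Z$ and $\Lambda_{2j}=\Lambda_0$. Lemma~\ref{lem:ring}(1) gives first $j=0$ and then $v=0$.
\end{proof}

\section{An aperiodic cluster}\label{sec:aper}

From now on $m=2$. Recall that Wang tiles are unit squares with coloured sides, to be placed on $\Z^2$ by translations so that adjacent sides match. We use the following classical result.

\begin{thm}[Berger \cite{Ber}, see also \cite{Rob}]\label{thm:berger}
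It is undecidable whether a finite set of Wang tiles tiles the plane. There is a finite set which tiles the plane but has no tiling with a non-zero period.
\end{thm}

Our task is to transfer this theorem to a single cluster.

\begin{prop}[Simulation by one cluster]\label{prop:sim}
From a finite set $\TT$ of Wang tiles and an integer $k$ one can compute $d$, a rational $\rho\ge k$ and a $\rho$-cluster $C\subset\Q(\sqrt7)^d$ with the following properties.
\begin{enumerate}
\item Every realization of $C$ is a Delone set with $R<1$.
\item $C$ has a realization if and only if $\TT$ tiles the plane.
\item If no tiling by $\TT$ has a non-zero period, then every realization of $C$ has a finite symmetry group.
\end{enumerate}
\end{prop}

The proof has three steps. We replace $\TT$ by a colouring problem, encode colourings by planar nets, and take a product of such encodings.

\subsection{From tiles to colourings}
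A \emph{colouring} of a graph is any map from its vertices to $\{0,1,2\}$. It is \emph{proper} if adjacent vertices have different colours. The next lemma is a form of Burr's reduction \cite{Burr}.

\begin{lem}[Periodic plane graphs]\label{lem:graph}
From $\TT$ one can compute a $\Z^2$-invariant plane graph $\GG$, with rational polygonal edges and finitely many orbits of vertices and edges, which has a proper colouring if and only if $\TT$ tiles the plane. A proper colouring with period $u\in\Z^2$ gives a tiling with period $u$.
\end{lem}

\begin{proof}
We use the two gadgets behind the NP-completeness of planar $3$-colourability \cite{GJS}.
\begin{enumerate}
\item[(G1)] For a Boolean formula in $x_1,\dots,x_l$ one can construct a finite graph with a triangle $t_0t_1t_2$ and vertices $x_1,\dots,x_l$ as follows. The proper colourings which give $t_i$ the colour $i$ restrict on $x_1,\dots,x_l$ to exactly the satisfying assignments in $\{0,1\}^l$.
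\item[(G2)] There is a finite plane graph with four terminals on its outer face such that a colouring of the terminals extends to a proper colouring if and only if opposite terminals have equal colours.
\end{enumerate}
For every $n\in\Z^2$ take a triangle $t^n_0t^n_1t^n_2$ and one variable vertex for each tile. Join $t^n_i$ to $t^{n'}_j$ whenever $|n-n'|=1$ and $i\ne j$. This forces all triangles to be coloured alike. At $n$ attach a copy of (G1) expressing that each of the cells $n,n+e_1,n+e_2$ holds exactly one tile and that these tiles match. The resulting graph has the required colouring properties.

Draw it periodically and in general position, and orient its edges periodically. Replace each crossing by a copy of (G2). Along each crossed edge, identify the initial vertex with the first terminal, identify the facing terminals of consecutive copies, and join the last terminal to the final vertex. The proper colourings of the new graph restrict to exactly the proper colourings of the old one.
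\end{proof}

The \emph{star} of a vertex of $\GG$ is its union with the closed half-edges at it. Stars are compact and connected. Two of them meet if and only if their vertices are adjacent, and no three have a common point. For an integer $K$ and $z\in\Z^2$, let $V(z)$ be the set of vertices whose stars meet the square $K^{-1}(z+[0,1]^2)$, and put
$$U(z)=\bigcup_{|z'-z|_\infty\le5}V(z').$$
By compactness and periodicity, for all large $K$ we have
\begin{equation}\label{eq:edge}
\text{each $U(z)$ is empty, a single vertex, or a pair of adjacent vertices.}
\end{equation}
This condition can be checked in finite time. Fix an even $K\ge12$ satisfying it. Any two proper colourings then agree on $U(z)$ up to a permutation of the colours.

\subsection{Encoding a colouring by nets}
A \emph{symbol} is a pair consisting of a point $z_0\in\{0,\dots,K-1\}^2$ and a colouring of $V(z_0)$. Number the symbols $1,\dots,J$. For a colouring $\chi$ of $\GG$ and $u\in\Z^2$ write $\chi^u=\chi(\,\cdot+u)$. For $z=z_0+Ku$ let $c_\chi(z)$ be the number of the symbol $(z_0,\chi^u|_{V(z_0)})$. Thus $c_\chi(z)$ records $z$ modulo $K$ and the colours of $V(z)$. Put
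$$b=\max(J+6,k),\qquad N=Kb,\qquad \rho=4b+\tfrac12,\qquad W=\Z^2\cap B_\rho(0).$$
Note that $\rho<5b<N/2$.

Divide $\Z^2$ into the \emph{blocks} $bz+\{0,\dots,b-1\}^2$. The symbol $j$ is drawn in a block as the hook
$$L_j=\{(i,2):2\le i\le j+3\}\cup\{(2,3)\}.$$
If an automorphism of $\Z^2$ maps $L_j$ onto $L_{j'}$, then $j=j'$ and the automorphism is the identity. Define
$$M_\chi=\bigcup_{z\in\Z^2}\bigl(bz+L_{c_\chi(z)}\bigr).$$
The connected components of $M_\chi$ in the grid are its hooks, and $M_\chi$ determines $\chi$. For $n=(n_1,n_2)\in\Z^2$ define the net
$$Y_\chi(n)=\zeta^{\lfloor n_2/N\rfloor}D_s,\qquad
s=\begin{cases}
1&\text{if }n\notin M_\chi,\\
\omega&\text{if }n\in M_\chi\text{ and }(n_2\bmod N)<N/2,\\
\bar\omega&\text{if }n\in M_\chi\text{ and }(n_2\bmod N)\ge N/2.
\end{cases}$$
By construction
\begin{equation}\label{eq:shift}
M_\chi-Nu=M_{\chi^u},\qquad Y_\chi(n+Nu)=\zeta^{u_2}Y_{\chi^u}(n).
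\end{equation}
If $r$ lies in the block with index $z$, write $U_r=U(z)$. The restriction of $Y_\chi$ to $r+W$ depends only on $\chi|_{U_r}$. We call $(\chi,r)$ \emph{admissible} if $\chi$ is injective on $U_r$.

\begin{lem}[Local transitivity]\label{lem:trans}
For all $\chi$ and $r$, the isometries of $\CC$ preserving every net $Y_\chi(r+w)$, $w\in W$, act transitively on $Y_\chi(r)$.
\end{lem}

\begin{proof}
If the exponent $\lfloor n_2/N\rfloor$ is constant on $r+W$, then all these nets have the same lattice, and translations suffice. Otherwise it takes two values $j$ and $j+1$, and $\zeta^j\Delta\zeta^{-j}$ preserves all the nets by Lemma~\ref{lem:ring}(2). If the exponent at $r$ is $j$, then $(r_2\bmod N)\ge N-\rho>N/2$, so $Y_\chi(r)$ is $\zeta^jD_1$ or $\zeta^jD_{\bar\omega}$. If it is $j+1$, then $(r_2\bmod N)<\rho<N/2$, so $Y_\chi(r)$ is $\zeta^{j+1}D_1$ or $\zeta^{j+1}D_\omega$. In all four cases Lemma~\ref{lem:ring}(2) gives transitivity.
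\end{proof}

For any map $Y$ defined on $\Z^2$, let $M(Y)$ be the set of points which lie in no $2\times2$ square of grid points on which $Y$ is constant. Then
\begin{equation}\label{eq:marks}
M(Y_\chi)=M_\chi.
\end{equation}
Indeed, the exponent of $\zeta$ is constant on each block, and each hook leaves a margin of two points on all sides of its block. Every point of the block outside the hook lies in a $2\times2$ square inside the block which avoids the hook. Every $2\times2$ square meeting the hook lies in the block and also meets the complement of the hook.

\begin{defi}[Locally admissible family]
Let $Y$ assign to each point of $\Z^2$ a net in a fixed Euclidean plane. We call $Y$ locally admissible if every $n\in\Z^2$ has a chart. This means an admissible pair $(\chi,r)$, an automorphism $\gamma$ of $\Z^2$ with $\gamma(r)=n$, and an isometry $g$ from $\CC$ to the plane, such that
$$Y(\gamma p)=gY_\chi(p)\qquad\text{for all }p\in r+W.$$
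\end{defi}

By \eqref{eq:marks} and $\rho-\sqrt2\ge3b$, the sets $M(Y)$ and $\gamma M_\chi$ then agree on $B_{3b}(n)$.

\begin{lem}[Decoding]\label{lem:decode}
Let $Y$ be locally admissible.
\begin{enumerate}
\item Up to an automorphism of $\Z^2$, we have $M(Y)=M_{\chi'}$ for a proper colouring $\chi'$ of $\GG$.
\item No non-zero vector is a period of all the nets $Y(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The charts show that $M(Y)$ is non-empty and that each of its components is $\alpha L_j$, for a unique $j$ and a unique automorphism $\alpha$. Take such a component and a chart at $n=\alpha(0)$. In this chart the component is $\gamma(bz+L_{c_\chi(z)})$ for some $z$. Uniqueness gives $\alpha=\gamma(\,\cdot+bz)$, and hence $r=bz$. The nine blocks with indices $z+z'$, $|z'|_\infty\le1$, lie in $B_{3b}(r)$. So on their images the set $M(Y)$ consists exactly of the nine components
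$$\alpha\bigl(bz'+L_{c_\chi(z+z')}\bigr).$$
Change coordinates so that $\alpha=\mathrm{id}$, and repeat the argument from block to block. We obtain
$$M(Y)=\bigcup_{z\in\Z^2}\bigl(bz+L_{c(z)}\bigr)$$
for some $c\colon\Z^2\to\{1,\dots,J\}$. Each $3\times3$ pattern of $c$ is a translate of the pattern of some $c_\chi$ around a point $z$ for which $\chi$ is injective on $U(z)$.

In particular the first entries of neighbouring symbols fit together modulo $K$. After a translation, the first entry of the symbol $c(z)$ is therefore $z\bmod K$ for all $z$. Its second entry defines an injective colouring of $V(z)$. The colourings of $V(z)$ and $V(z')$ agree on common vertices when $|z-z'|_\infty\le1$. Since stars are connected, they combine to a colouring $\chi'$ of $\GG$, and $c=c_{\chi'}$. Adjacent vertices lie in a common $V(z)$, so $\chi'$ is proper.

(2) Choose coordinates with $M(Y)=M_{\chi'}$. In a chart at $n$, the automorphism $\gamma$ maps a hook of $M_\chi$ onto a hook of $M_{\chi'}$. The two hooks represent the same symbol, so $\gamma$ is a translation by a vector in $N\Z^2$. By \eqref{eq:shift} we may replace $\chi$ and $g$ so that $\gamma=\mathrm{id}$. Then $M_\chi$ and $M_{\chi'}$ agree on $B_{3b}(n)$. Thus there are isometries $g_n$ with
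$$Y(p)=g_nY_{\chi'}(p)\qquad\text{for }|p-n|\le3b.$$
If $|n-n'|=1$, then $g_n^{-1}g_{n'}$ preserves $Y_{\chi'}(p)$ for all $p$ in the block of $n$. These nets include a pair $\zeta^jD_1$, $\zeta^jD_s$ with $s\ne1$. By Lemma~\ref{lem:ring}(3), $g_n^{-1}g_{n'}$ preserves orientation.

We can therefore identify the plane with $\CC$ so that all $g_n$ are rigid motions. The lattice of $Y(n+e_2)$ is then $\zeta$ times the lattice of $Y(n)$ if $N$ divides $n_2+1$, and it is the same lattice otherwise. So if $\Lambda$ is the lattice of $Y(0)$, then all the lattices $\zeta^j\Lambda$ occur. Now apply Lemma~\ref{lem:ring}(1).
\end{proof}

\subsection{The product cluster}
Let $I=\{0,\dots,N-1\}^2$, and let $S_3$ be the group of permutations of the colours. For every $r\in I$ choose a colouring $\chi_r$ which is injective on $U_r$. This is possible by \eqref{eq:edge}, whether or not $\GG$ has a proper colouring. In $E=\CC^{I\times S_3}$ consider the nets
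$$P_w=\prod_{(r,\pi)\in I\times S_3}Y_{\pi\chi_r}(r+w),\qquad w\in W.$$
They are all congruent to $\OO^{I\times S_3}$. Move a point of $P_0$ to the origin and scale $E$ by a small rational factor, so that they form a stack. We suppress this normalization in the notation. Let $C$ be the cluster of this stack. It is computable and lies in $\Q(\sqrt7)^d$ with $d=12N^2+2$.

\begin{lem}[Colourings give realizations]\label{lem:exist}
If $\chi$ is a proper colouring of $\GG$, then the layered set with
$$X_n=\prod_{(a,\pi)\in I\times S_3}Y_{\pi\chi}(n+a)$$
realizes $C$.
\end{lem}

\begin{proof}
Fix $n$. For $a\in I$ write $n+a=r+Nu$ with $r\in I$. The colouring $\chi^u$ is proper, so it is injective on $U_r$ by \eqref{eq:edge}. Hence it agrees there with $\pi_a\chi_r$ for some $\pi_a\in S_3$. By \eqref{eq:shift},
$$Y_{\pi\chi}(n+a+w)=\zeta^{u_2}\,Y_{\pi\pi_a\chi_r}(r+w)\qquad\text{for all }w\in W,\ \pi\in S_3.$$
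The map $(a,\pi)\mapsto(r,\pi\pi_a)$ is a permutation of $I\times S_3$. So a single isometry of $E$, which permutes and rotates the factors, maps $P_w$ onto $X_{n+w}$ for all $w\in W$. By Lemma~\ref{lem:trans}, applied in each factor, we can modify it so that it sends the origin of $P_0$ to any given point of $X_n$.
\end{proof}

\begin{lem}[Realizations split]\label{lem:split}
Let $X$ realize $C$. After an isometry, $X$ is a layered set with $X_n=\prod_iY_i(n)$ for an orthogonal decomposition $E=\bigoplus_iE_i$ into planes which does not depend on $n$. Each $Y_i$ is locally admissible, and the linear part of every symmetry of $X$ permutes the planes $E_i$.
\end{lem}

\begin{proof}
The lattice $\OO^{I\times S_3}$ determines its coordinate planes. Indeed, its vectors of length $1$ have one entry $\pm1$ and all other entries zero. Let $e$ be such a vector, and let $v$ be a lattice vector with $|v|^2=2$ and $\langle v,e\rangle=1/2$. The entry of $v$ in the plane of $e$ has squared length at least $\frac14+\frac74$, so its other entries vanish. There are two such vectors $v$, and they span that plane.

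Now apply Lemma~\ref{lem:layers}. Each layer determines an unordered decomposition of $E$ into planes. All $P_w$ determine the same decomposition, so by \eqref{eq:chart} adjacent layers do as well. Hence the decomposition is independent of $n$, and symmetries preserve it. The isometry $g$ in \eqref{eq:chart} is a product of isometries from the coordinate planes to the planes $E_i$. Its factors, together with $\beta$, give charts at $n$ for all the $Y_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
Part (1) follows from Lemma~\ref{lem:layers} and \eqref{eq:R}. By Lemmas~\ref{lem:exist}, \ref{lem:split} and \ref{lem:decode}(1), the cluster $C$ has a realization if and only if $\GG$ has a proper colouring. Together with Lemma~\ref{lem:graph} this proves (2).

For (3), put a realization $X$ in the form of Lemma~\ref{lem:split}. Let $S$ consist of the symmetries $g\times\gamma$ for which $\gamma$ is a translation and the linear part of $g$ preserves each $E_i$. This subgroup has finite index in the symmetry group. If $\gamma$ is the translation by $u$, then
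$$Y_i(n+u)=g_iY_i(n)$$
for isometries $g_i$ of $E_i$. So $u$ is a period of $M(Y_i)$. If $u\ne0$, then Lemma~\ref{lem:decode}(1) gives a proper colouring $\chi'$ such that $M_{\chi'}$ has a period $u'\ne0$. Then $Nu'$ is also a period of $M_{\chi'}$, and \eqref{eq:shift} shows that $u'$ is a period of $\chi'$. By Lemma~\ref{lem:graph} this contradicts the assumption on $\TT$.

Thus every element of $S$ preserves every layer. Its linear part lies in the finite group of linear isometries of the lattice of $X_0$. By Lemma~\ref{lem:decode}(2), the group $S$ contains no non-zero translation. Hence $S$ is finite.
\end{proof}

It remains to collect the results.

\begin{proof}[Proof of the Main Theorem and the Corollary]
For $m=1$, inequality \eqref{eq:R} gives $2R<3/2$. Part (1) therefore follows by applying Lemma~\ref{lem:corona} to the set from Proposition~\ref{prop:trivial}. Part (2) follows from Proposition~\ref{prop:forced} and Lemma~\ref{lem:layers}.

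For part (3) we may assume that $k$ is an integer, and we apply Proposition~\ref{prop:sim} to the aperiodic set of Wang tiles from Theorem~\ref{thm:berger}. Finally, by parts (1) and (2) of that proposition, an algorithm as in the Corollary would decide whether a set of Wang tiles tiles the plane. This is impossible by Theorem~\ref{thm:berger}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bab} I.~A. Baburin, M. Bouniaev, N. Dolbilin, N.~Yu. Erokhovets, A. Garber, S.~V. Krivovichev and E. Schulte, \emph{On the origin of crystallinity: a lower bound for the regularity radius of Delone sets}, Acta Cryst. A \textbf{74} (2018), 616--629.

\bibitem{Ber} R. Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem{Burr} S.~A. Burr, \emph{Some undecidable problems involving the edge-coloring and vertex-coloring of graphs}, Discrete Math. \textbf{50} (1984), 171--177.

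\bibitem{CR} J.~H. Conway and C. Radin, \emph{Quaquaversal tilings and rotations}, Invent. Math. \textbf{132} (1998), 179--188.

\bibitem{Dan} L. Danzer, \emph{A family of 3D-spacefillers not permitting any periodic or quasiperiodic tiling}, Aperiodic '94, World Scientific, 1995, 11--17.

\bibitem{Del} B. Delaunay, \emph{Sur la sph\`ere vide}, Bull. Acad. Sci. URSS (1934), no.~6, 793--800.

\bibitem{DDSG} B.~N. Delone, N.~P. Dolbilin, M.~I. Shtogrin and R.~V. Galiulin, \emph{A local criterion for regularity of a system of points}, Soviet Math. Dokl. \textbf{17} (1976), 319--322.

\bibitem{DGSS} N. Dolbilin, A. Garber, E. Schulte and M. Senechal, \emph{Bounds for the regularity radius of Delone sets}, arXiv:2306.11127.

\bibitem{FG} D. Frettl\"oh and A. Garber, \emph{Symmetries of monocoronal tilings}, Discrete Math. Theor. Comput. Sci. \textbf{17} (2015), no.~2; arXiv:1402.4658.

\bibitem{GJS} M.~R. Garey, D.~S. Johnson and L. Stockmeyer, \emph{Some simplified NP-complete graph problems}, Theoret. Comput. Sci. \textbf{1} (1976), 237--267.

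\bibitem{GT} R. Greenfeld and T. Tao, \emph{A counterexample to the periodic tiling conjecture}, Ann. of Math. (2) \textbf{200} (2024), 301--363.

\bibitem{Rob} R.~M. Robinson, \emph{Undecidability and nonperiodicity for tilings of the plane}, Invent. Math. \textbf{12} (1971), 177--209.

\bibitem{SMKG} D. Smith, J.~S. Myers, C.~S. Kaplan and C. Goodman-Strauss, \emph{An aperiodic monotile}, Comb. Theory \textbf{4} (2024), no.~1; arXiv:2303.10798.

\end{thebibliography}
\end{document}
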